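# Optimal Online Allocation with Upfront Commitment for Any Number of Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model of Golrezaei and Yao, in which a replenishing resource is allocated online to $K$ types of agents. The $M$ lowest types will wait one period if they are promised service on arrival. Optimal algorithms were known for $K\le 3$. For larger $K$, the best guarantee was 80% of the optimal feature-augmented competitive ratio.

We give a deterministic algorithm that attains the optimal ratio for all $K$ and $M$, even among randomized algorithms. It is specified by one convex set in the plane. A single linear program of size polynomial in the input and $1/\varepsilon$ yields a version within a factor $1+\varepsilon$ of optimal. With five types and integer rewards the optimal ratio can be irrational, so that no finite family of inputs and no rational linear program determines it. With four types, every polytope-based (POLYRA) algorithm can be suboptimal. Finally, we raise the 80% guarantee of nested POLYRA algorithms to the best possible constant,
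$$\frac{4+4\ln(4/3)}{4+4\ln(4/3)+\ln 2}\approx 0.8814 .$$

## 1. Introduction

A provider with limited capacity must often answer a request before knowing whether a more valuable one will follow. Delivery and shipping platforms ease this problem by selling service windows. The customer is promised service at once, and the provider chooses the period later. Such promises free capacity today, but they leave a backlog that must be honored tomorrow, whatever arrives then.

Golrezaei and Yao (2025), henceforth GY, modeled this trade-off under adversarial arrivals and found optimal algorithms for two and three types. For more types, their main theorem shows that nested booking limits achieve at least 80% of the optimal competitive ratio (CR). They did not determine the optimal ratio. They also left open whether a bounded number of periods suffices for the worst case. We settle both questions and find the sharp constant in their theorem.

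### 1.1 Our Contributions

**An optimal algorithm for every number of types (Section 4).** We split the capacity into unit slots and describe each slot's backlog by two numbers, its volume and its value. A slot accepts as little as it can while remaining able to meet its target and leave a backlog in a given planar region. With the largest self-sustaining region, this algorithm is exactly optimal (Theorem 1).

**A single linear program (Section 5).** One linear program (LP) returns a polygon for which the algorithm is within a factor $1+\varepsilon$ of optimal (Theorem 2). For $M=1$ and any $K$, an LP gives the exact optimum.

**Why the three-type method does not extend (Section 6).** For rewards $(1,4,16,24,25)$ and $M=2$, the optimal CR is a quadratic irrational, and every bounded horizon allows a strictly larger ratio (Theorem 3). For rewards $(1,2,4,16)$ and $M=2$, no POLYRA algorithm is optimal (Theorem 4).

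**The exact guarantee of nested algorithms (Section 7).** The best nested algorithm always achieves a fraction $\alpha\approx0.8814$ of the optimal CR, and no larger constant is valid (Theorem 5).

### 1.2 Managerial Insights

**Choose whom to defer as late as possible.** Deferring cheap customers protects today's revenue, while deferring valuable ones protects tomorrow's. Which is better depends on the rest of today's demand. Fixing the choice at booking time can be costly.

**The price of simplicity is below 12%.** A provider who prefers static nested limits loses less than 12% of the best possible guarantee, and on some instances loses more than 11.8%.

## 2. Related Works

**Upfront commitment.** The closest work is GY, whose theorem numbers we quote from the arXiv version. We use their model and their device of testing an algorithm on truncations of an increasing arrival sequence, possibly with some patient types omitted. Section 7 uses their performance guarantee for given nests and refines the nests and estimates behind their 80% bound. We know of no later improvement of that bound.

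**Adversarial revenue management.** Ball and Queyranne (2009) solved the case without patient agents. Our assignment of arrivals to slots is the valuation-tracking idea of Ma, Simchi-Levi and Teo (2021). Accepting just enough to secure a target if the input stops is the threat-based principle of El-Yaniv et al. (2001); see also Lin et al. (2019). In our setting an extra acceptance can make a later deferral cheaper, so the optimality of this principle needs a new argument.

**Invariant sets.** Finding the largest invariant set by backward iteration is classical in control (Bertsekas 1972, Blanchini 1999). Our LP fixes the edge directions of a polygon so that both its vertices and its edges depend linearly on the unknowns. This is the configuration-constrained parameterization of Villanueva, Müller and Houska (2024). What is new here is the exact reduction of the allocation problem to a planar invariance problem, and the conclusions drawn from it.

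## 3. Problem Setup

### 3.1 Model Definition

There are $K$ types with rewards $0<r_1<\dots<r_K$, and we put $r_0=0$. Types $1,\dots,M$ are *patient* and the others are *impatient*, where $1\le M<K$. Each period has an integer capacity $C\ge1$.

In period $t$, a sequence $I_t$ of agents arrives. Each agent is accepted or rejected on arrival, and fractions are allowed as in GY. After the arrivals, up to $C$ accepted agents are served, and rewards are collected at service. An impatient agent must be served in its own period, and a patient agent in its own period or the next. The horizon $T$ is unknown. An extra period without arrivals clears the final backlog.

### 3.2 Objective and Benchmark

Let $\mathrm{OPT}(I_t)$ be the sum of the $C$ largest rewards in $I_t$, or of all of them if there are fewer. An algorithm is *$\Gamma$-competitive* if on every input it earns at least $\Gamma\cdot\mathrm{OPT}(I_t)$ in every period $t$. This is GY's per-period feature-augmented CR. For a randomized algorithm, rewards are taken in expectation and the input is fixed in advance.

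Let $\Gamma^*$ be the optimal CR over all algorithms. Let $\Gamma_T$ be the optimal CR on inputs with $T$ periods. We will use
$$u_j=1-\frac{r_j}{r_{j+1}},\qquad U=\sum_{j=1}^{M}u_j,\qquad G=1+\sum_{j=M+1}^{K-1}u_j .$$

### 3.3 POLYRA Algorithms

A POLYRA algorithm of GY keeps accepted agents in two rows. Row 1 must be served in the current period, and it starts with the backlog. Row 2 holds patient agents who may be deferred. An arrival is accepted as far as the row contents stay in a fixed polytope, and row 2 is tried first. Agents do not change rows during the arrivals. Row 1 is then served, and any remaining capacity goes to row 2 in decreasing order of reward.

The algorithm is *nested*, with nests $0\le n_1\le\dots\le n_K=C$, if its polytope says that each row holds at most $n_j$ agents of types $1,\dots,j$, for every $j$.

## 4. An Optimal Lazy Algorithm

### 4.1 Plans and Safe Regions

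To aim for the ratio $1/\kappa$, where $\kappa\ge1$, we multiply all amounts by $\kappa$. One agent and one unit of capacity then have size $\kappa$. A unit of capacity whose benchmark is $r_j$ must earn $r_j$, which we call its *target*.

For $x\in\mathbb R_+^K$, write $|x|=\sum_i x_i$, and let $e_i$ be the $i$th unit vector. A backlog has to be served in full, so only its volume $v$ and its value $w$ matter. The *state* $(v,w)$ lies in
$$D_\kappa=\{(v,w):0\le v\le\min(\kappa,w/r_1)\}.$$
A state is *at least as good* as another if it has no more volume and no less value. A *region* is a closed convex subset of $D_\kappa$ that contains every state at least as good as one of its points.

Fix a region $P$ and a state $(v,w)$. A vector $x\in\mathbb R^K_+$ of accepted amounts is *$j$-feasible* if there is a *carry* $c$, with $0\le c\le x$ and supported on the patient types, such that
$$v+|x|-|c|\le\kappa,\qquad w+r\cdot x-r\cdot c\ge r_j,\qquad (|c|,\,r\cdot c)\in P. \tag{1}$$

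**Definition 1 (Plans and Safe Regions).** A *plan* for $P$ from $(v,w)$ consists of amounts $x_i\ge0$ for $i\le M$ and $z^m_j\ge0$ for $0\le m\le M<j\le K$. For every *branch* $m\in\{0,\dots,M\}$ it must satisfy two conditions:

- the vector $\sum_{i\le m}x_ie_i$ is $m$-feasible;
- the vector $\sum_{i\le m}x_ie_i+\sum_{M<i\le j}z_i^me_i$ is $j$-feasible for every $j>M$.

We refer to these vectors as the *truncations* of the branch. Let $\mathrm{Pre}(P)$ be the set of states in $D_\kappa$ that have a plan. The region $P$ is *safe* if $(0,0)\in P\subseteq\mathrm{Pre}(P)$.

The conditions are convex, and all amounts in a plan are at most $2\kappa$. Hence $\mathrm{Pre}(P)$ is again a region. Define
$$S^0(\kappa)=D_\kappa,\qquad S^{t+1}(\kappa)=\mathrm{Pre}(S^t(\kappa)),\qquad S(\kappa)=\bigcap_{t\ge0}S^t(\kappa).$$

### 4.2 The Algorithm

The algorithm $\mathrm{LAZY}(\kappa,P)$ maintains $C$ slots, each with one unit of capacity and its own backlog. At the start of each period, every slot has *level* $0$ and accepted vector $x=0$.

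**Arrival phase.** When an agent of type $k$ arrives, take a slot of lowest level. If that level is at least $k$, reject the agent. Otherwise raise the slot's level to $k$, and accept into it the least amount $t\ge0$ for which $x+te_k$ is $k$-feasible.

**Service phase.** Each slot chooses a carry $c$ satisfying (1) for its level. It serves its backlog and $x-c$, and keeps $c$ as its new backlog.

### 4.3 Optimality

**Lemma 1 (Lazy Acceptance Never Fails).** Suppose a slot starts a period in $\mathrm{Pre}(P)$. Then, whatever types it is offered, each required amount $t$ exists and is at most $\kappa$, the size of one agent.

**Intuition for Lemma 1.** A plan might accept more of a patient type $k$ than the lazy rule does. If a higher patient type comes next, the excess can be bought then, at a higher reward. If impatient agents come next, the lazy amount lies between two amounts known to work: that of the plan, and zero, which is what the plan holds when type $k$ never arrives. Convexity then finishes the argument.

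A *staircase* is a period in which $C$ agents of each of the types $1,\dots,m$ arrive, possibly followed by $C$ agents of each of the types $M+1,\dots,j$, all in increasing order. The case $m=0$ is allowed.

**Lemma 2 (Every Algorithm Follows a Plan).** Suppose a possibly randomized algorithm is $1/\kappa$-competitive on inputs with $T$ periods. Multiply its expected amounts by $\kappa/C$. Then its state after any $t\le T$ staircases lies in $S^{T-t}(\kappa)$. If $t<T$, its responses to the next staircase form a plan for $S^{T-t-1}(\kappa)$.

**Theorem 1 (Optimal Algorithm for Any $K$ and $M$).** Let $\kappa_T=\min\{\kappa\ge1:(0,0)\in S^T(\kappa)\}$ and $\kappa^*=\lim_{T\to\infty}\kappa_T$.

1. If $P$ is safe for $\kappa$, then $\mathrm{LAZY}(\kappa,P)$ is $1/\kappa$-competitive.
2. For every $T$, we have $\Gamma_T=1/\kappa_T$. This number is rational when the rewards are rational.
3. The region $S(\kappa^*)$ is safe, and $\Gamma^*=1/\kappa^*$. Thus no deterministic or randomized algorithm has a higher CR than $\mathrm{LAZY}(\kappa^*,S(\kappa^*))$.

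The proofs are in Appendix A.

## 5. Computing a Safe Polygon with One LP

The region $S(\kappa^*)$ is defined by an infinite intersection. To compute a substitute, fix slopes $1/r_1=\lambda_0>\lambda_1>\dots>\lambda_N=0$. Given points $p_k=(v_k,w_k)$ for $0\le k\le N$, let
$$P=\{(v,w):v\ge0,\ \ v-\lambda_kw\le v_k-\lambda_kw_k\ \text{ for }0\le k\le N\}.$$
Consider the following program. Its variables are $\kappa\ge1$, the points, and one plan with its carries for each point.
$$\begin{aligned}\min\ \ &\kappa\\ \text{s.t.}\ \ &p_0=(0,0),\quad w_0\le\dots\le w_N,\quad v_N\le\kappa,\\ &v_{k+1}-v_k=\lambda_k(w_{k+1}-w_k)\quad(0\le k<N),\\ &p_k\text{ has a plan for }P\quad(0\le k\le N).\end{aligned}\tag{2}$$
Because the slopes are fixed, every constraint is linear. There are $O(NK^3)$ variables and $O(NK^2(N+K))$ constraints.

**Theorem 2 (Approximation Scheme).** Every feasible solution of (2) gives a region $P$ that is safe for $\kappa$.

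1. Let $\varepsilon\in(0,1]$. Take $\lambda_k=(1+\varepsilon)^{-k}/r_1$ for $k<N$, where $N=1+\lceil\log_{1+\varepsilon}(r_K/(\varepsilon r_1))\rceil$. Then the value of (2) is at most $(1+\varepsilon)\kappa^*$.
2. If $M=1$, the value of (2) with $N=1$ is exactly $\kappa^*$.

For rational data, an algorithm with CR at least $\Gamma^*/(1+\varepsilon)$ can therefore be built in time polynomial in the input length and $1/\varepsilon$. Each of its decisions is an LP with at most $M+1$ variables. The proof is in Appendix B.

## 6. Limits of Finite Horizons and of POLYRA Algorithms

For $K\le3$, GY obtain $\Gamma^*$ from an LP over two-period inputs and attain it with a POLYRA algorithm. Neither step extends to all $K$.

**Theorem 3 (The Optimal CR Can Be Irrational).** For $M=2$ and $r=(1,4,16,24,25)$,
$$\Gamma^*=\frac{193200}{402359+39\sqrt{2846}}\approx0.477698 .$$
Consequently $\Gamma_T>\Gamma^*$ for every $T$. No finite family of inputs proves the optimal upper bound, and no LP with rational data has value $\Gamma^*$.

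**Intuition for Theorem 3.** From a backlog on one edge of the safe region, the adversary can force the next backlog onto the same edge. The slope of that edge thus depends on itself, and it solves a quadratic equation.

**Theorem 4 (POLYRA Is Suboptimal for Four Types).** For $M=2$ and $r=(1,2,4,16)$, we have $\Gamma^*\ge36/77>0.467$. Every POLYRA algorithm has CR at most $252/545<0.463$.

Both proofs are in Appendix D.

## 7. The Exact Guarantee of Nested POLYRA Algorithms

Let $\Gamma_{\rm nest}$ be the best CR of a nested algorithm. Theorem 9 of GY gives $\Gamma_{\rm nest}\ge0.8\,\Gamma^*$. Put
$$\sigma_0=2\ln\frac43\approx0.575364,\qquad \gamma=\frac{\ln2}{4+2\sigma_0}\approx0.134573,\qquad \alpha=\frac1{1+\gamma}\approx0.881389 .$$

**Theorem 5 (Sharp Constant for Nested Algorithms).** Every instance satisfies $\Gamma_{\rm nest}\ge\alpha\,\Gamma^*$. The infimum of $\Gamma_{\rm nest}/\Gamma^*$ over all instances is $\alpha$.

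We use one published result, restated in our units.

**Proposition 1 (GY, Theorem 2).** Let $\Delta n_1,\dots,\Delta n_K\ge0$ sum to $\kappa$, and suppose the following hold.

- For every $j>M$, we have $\sum_{i\le j}r_i\Delta n_i\ge r_j$.
- For every $j\le M$, there are $s_i\in[\Delta n_i,2\Delta n_i]$, $i\le j$, with $\sum_{i\le j}s_i\le\kappa$ and $\sum_{i\le j}r_is_i\ge r_j$.

Then the nested algorithm with nests $(C/\kappa)\sum_{i\le j}\Delta n_i$ is $1/\kappa$-competitive.

The proof of Theorem 5, in Appendix E, has four steps. We bound $\kappa^*$ from below, construct nests, compare the two, and give instances on which the comparison is asymptotically tight.

## 8. Conclusion

The optimal CR with upfront commitment is attained, for any number of types, by a lazy rule whose memory between periods is two numbers per unit of capacity. Nested limits are within the factor $\alpha$ of it, and this factor is sharp.

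One computational question remains. Our running time is polynomial in $1/\varepsilon$. We do not know whether it can be made polynomial in $\log(1/\varepsilon)$, or whether an exactly optimal safe region can always be taken to be a polygon.

## Appendix A. Proof of Statements from Section 4

### A.1 Proof of Lemma 1

We use two facts.

- **(F1)** For each $j$, the $j$-feasible vectors form a closed convex set.
- **(F2)** Feasibility is preserved when an amount of one type is replaced by the same amount of a higher type, provided both are patient or both are impatient. To see this, make the same replacement in the carry. Volumes are unchanged, and neither the served value nor the carried value decreases.

Call a vector $x$ at level $\ell$ *extendable* if it is $\ell$-feasible and can be continued as in a plan, in the following sense.

- If $\ell\le M$, there are amounts $a_i$ for $\ell<i\le M$ and $z_j^m$ for $\ell\le m\le M<j$. For each $m\ge \ell$, the vector $x+\sum_{\ell<i\le m}a_ie_i$ is $m$-feasible, and adding $\sum_{M<i\le j}z_i^me_i$ makes it $j$-feasible.
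- If $\ell>M$, there are amounts $z_i$ such that $x+\sum_{\ell<i\le j}z_ie_i$ is $j$-feasible for every $j>\ell$.

By hypothesis, $x=0$ is extendable at level $0$. We show that extendability survives an offer of type $k>\ell$.

**Case 1: $k>M$.** If $\ell\le M$, write $z=z^\ell$. Let $t'=\sum_{\max(\ell,M)<i\le k}z_i$. By (F2), $x+t'e_k$ is $k$-feasible. So the least amount $t$ exists and $t\le t'$. Impatient agents cannot be carried, so $t\le\kappa$. If $k<K$, add $t'-t$ to $z_{k+1}$. By (F2), this extends $x+te_k$.

**Case 2: $k\le M$.** Let $t'=\sum_{\ell<i\le k}a_i$. As before, $t$ exists and $t\le t'$. For the branches $m>k$, add $t'-t$ to $a_{k+1}$ and keep $z^m$. These branches remain feasible by (F2).

For the branch $m=k$, observe that for every $j>M$ both
$$x+\sum_{M<i\le j}z_i^\ell e_i\qquad\text{and}\qquad x+t'e_k+\sum_{M<i\le j}z_i^ke_i$$
are $j$-feasible, the second by (F2). Choose $\theta\in[0,1]$ with $t=\theta t'$. By (F1), the amounts $(1-\theta)z^\ell+\theta z^k$ complete this branch.

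It remains to bound $t$. Put $z=z^\ell_{M+1}$, so that $x+ze_{M+1}$ is $(M+1)$-feasible with some carry $c\le x$. The same carry makes $x+\min(z,1)e_k$ $k$-feasible. Indeed, if $z\ge1$, the new amount alone earns $r_k$. If $z<1$, the served value falls by $z(r_{M+1}-r_k)\le r_{M+1}-r_k$. Hence $t\le1\le\kappa$. ∎

### A.2 Proof of Lemma 2

We use backward induction on $t$. Every backlog is served in the following period, so its scaled expectation lies in $D_\kappa$. This settles $t=T$.

Fix a history of $t<T$ staircases. The algorithm is online, so its expected acceptance from a block of $C$ agents is the same in all staircases that agree up to that block. This defines $x_i$ and $z_j^m$. A staircase with highest type $j$ has benchmark $Cr_j$. Let $c$ be the scaled expected backlog that it leaves.

The capacity constraint and the competitive guarantee give the first two conditions in (1). The induction hypothesis gives the third, with $P=S^{T-t-1}(\kappa)$. These amounts therefore form a plan, and the current state lies in $S^{T-t}(\kappa)$. ∎

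### A.3 Proof of Theorem 1

**Part 1.** Within a period, the levels of the slots are always the $C$ highest types seen so far, padded with zeros. Their rewards thus sum to $\mathrm{OPT}(I_t)$. By Lemma 1, a slot that starts in $\mathrm{Pre}(P)$ ends the arrivals with a feasible vector. It earns at least $r_\ell/\kappa$ in original units, where $\ell$ is its level. Its next state lies in $P\subseteq \mathrm{Pre}(P)$. Summing over the slots proves the claim.

**Part 2.** By induction on $T$, the set $\{(\kappa,v,w):\kappa\ge1,\ (v,w)\in S^T(\kappa)\}$ is a projection of a polyhedron. It is rational when the rewards are rational. The sets $S^T(\kappa)$ grow with $\kappa$ and shrink with $T$. They contain the origin when $\kappa=K$, since one may accept an amount $1$ of each type and carry nothing. So the minimum $\kappa_T$ exists, is nondecreasing in $T$, is at most $K$, and is rational for rational rewards.

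Lemma 2 gives $\Gamma_T\le1/\kappa_T$. For the converse, run the lazy algorithm with the region $S^{T-t}(\kappa_T)$ in period $t$, and argue as in Part 1.

**Part 3.** We have $\Gamma^*\le\Gamma_T$ for all $T$, so $\Gamma^*\le1/\kappa^*$. Since $\kappa^*\ge\kappa_T$ for all $T$, the origin lies in $S(\kappa^*)$.

A state in $S(\kappa^*)$ has a plan for each $S^t(\kappa^*)$. These plans and their carries are bounded, so a subsequence converges. The sets $S^t(\kappa^*)$ are closed and decreasing, so the limit is a plan for $S(\kappa^*)$. Hence $S(\kappa^*)$ is safe, and Part 1 applies. ∎

## Appendix B. Proof of Theorem 2

**Safety.** In a feasible solution, the points $p_k$ trace a concave broken line from the origin. They all lie in $P$, which is a region. Every point of $P$ is at least as good as $p_N$ or as a point on some segment $[p_k,p_{k+1}]$. The region $\mathrm{Pre}(P)$ contains every $p_k$, so it contains $P$.

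**Part 1.** Write $S=S(\kappa^*)$, and define
$$\varphi(w)=\max\{v:(v,w)\in S\},\qquad h(\lambda)=\sup_{(v,w)\in S}(v-\lambda w).$$
The function $\varphi$ is concave and nondecreasing, with $0\le\varphi(w)\le\min(\kappa^*,w/r_1)$. For $w\ge\kappa^*r_K$ we have $\varphi(w)=\kappa^*$, because such a state meets every target without accepting anyone. The function $h$ is convex and nonincreasing, with $h(\lambda_0)=0$ and $h(0)=\kappa^*$. Set
$$w_0=0,\qquad w_{k+1}=\frac{h(\lambda_{k+1})-h(\lambda_k)}{\lambda_k-\lambda_{k+1}},\qquad v_k=h(\lambda_k)+\lambda_kw_k .$$
These points satisfy the first two lines of constraints in (2), and the resulting $P$ contains $S$.

We claim that every $(v,w)\in P$ satisfies $v\le\varphi(w)+\varepsilon\kappa^*$. This is immediate if $w=0$ or $w\ge\kappa^*r_K$. Otherwise let $\lambda$ be a supergradient of $\varphi$ at $w$. Then $0\le\lambda w\le\varphi(w)$, so $\lambda\le\lambda_0$ and $\lambda w\le\kappa^*$.

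Take the largest $k<N$ with $\lambda_k\ge\lambda$. Either $\lambda_k\le(1+\varepsilon)\lambda$, or $k=N-1$ and $\lambda_k\le\varepsilon/r_K$. In both cases $(\lambda_k-\lambda)w\le\varepsilon\kappa^*$. Therefore
$$v\le h(\lambda_k)+\lambda_kw\le h(\lambda)+\lambda_kw=\varphi(w)+(\lambda_k-\lambda)w\le\varphi(w)+\varepsilon\kappa^* .$$

By the claim, a plan for $S$ from $(\varphi(w_k),w_k)$ with capacity $\kappa^*$ is a plan for $P$ from $p_k$ with capacity $(1+\varepsilon)\kappa^*$.

**Part 2.** If $M=1$, every carry lies on the ray $w=r_1v$. Let $p_1$ be the farthest point of this ray in $S$. The polygon given by $p_0$ and $p_1$ contains every carry that lies in $S$, so (2) is feasible with $\kappa=\kappa^*$. Its value is at least $\kappa^*$ by safety and Theorem 1. ∎

## Appendix C. Tools for Analyzing Plans

Fix a plan from $(v,w)$ and a branch $m$. List its types as $1,\dots,m,M+1,\dots,K$. Let $i_0$ be the first type in the list, and let $i^+$ be the successor of $i$.

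For a listed type $j$, let $X_j$ and $Y_j$ be the total volume and value held after accepting type $j$, including the backlog. Put $E_j=Y_j-r_j$. Let $(V_j,W_j)$ be the volume and value of the carry at truncation $j$.

The first two conditions in (1) read $V_j\ge X_j-\kappa$ and $W_j\le E_j$. In particular $E_j\ge0$. Summation by parts gives
$$X_j-\frac{Y_j}{r_j}=v-\frac{w}{r_{i_0}}+\sum_{i<j}\Big(\frac1{r_i}-\frac1{r_{i^+}}\Big)Y_i,$$
where the sum runs over listed types. Hence
$$V_j-\frac{W_j}{r_j}\ \ge\ 1-\kappa+v-\frac{w}{r_{i_0}}+\sum_{i<j}\Big(\frac1{r_i}-\frac1{r_{i^+}}\Big)(r_i+E_i). \tag{3}$$
Conversely, (3) together with $W_j=E_j$ implies those two conditions.

From now on, write $\sigma=\kappa-G$. Nothing can be carried in branch $0$. So (3) with $j=K$ shows that every state with a plan satisfies
$$v-w/r_{M+1}\le\sigma. \tag{4}$$

To prove that the smallest region $P$ containing the origin and some other given points is safe, it suffices to give plans from those points, because $\mathrm{Pre}(P)$ is a region. Two observations shorten this task.

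- **(O1)** Suppose $(v,w)$ satisfies (4) and $w\le r_{M+1}$. Take $z_{M+1}=1-w/r_{M+1}$, and $z_j=u_{j-1}$ for $j>M+1$. Together with $(v,w)$, these amounts fit in the capacity and meet every impatient target. This handles branch $0$. It also handles the impatient truncations of any branch whose patient agents can all be carried.
- **(O2)** If $(b,r_1b)$ has a plan, so does the origin. Increase $x_1$ by $b$ and always serve this amount. For branch $0$, use (O1); here $\sigma\ge0$ by (4).

## Appendix D. Proof of Statements from Section 6

### D.1 Proof of Theorem 3

Here $G=103/75$. Define
$$\mu=\frac{54+\sqrt{2846}}{105}\approx1.022361,\qquad\theta=\frac1{168\mu}\approx0.005822 .$$
Then $315\mu^2-324\mu+2=0$, which is equivalent to $48(\mu-1)(15/16-\theta)=1$. Also put
$$a=\frac{169}{150}-\sigma,\qquad B=\frac{253}{125}\sigma-\frac{723}{500},\qquad q_A=\frac{12700\sigma-9073}{6300},\qquad q_B=\frac{5460\sigma-3907}{2700}.$$

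For branch $2$ of a plan from $(v,w)$, set
$$d=w-v,\qquad \eta=\tfrac34E_1+\tfrac3{16}E_2-d,\qquad q=\eta+\tfrac1{48}E_3 .$$
Inequality (3) for $j=3,4,5$ reads
$$V_3-\tfrac{W_3}{16}\ge a+\eta,\qquad V_4-\tfrac{W_4}{24}\ge\tfrac{73}{50}-\sigma+q,\qquad V_5-\tfrac{W_5}{25}\ge\tfrac32-\sigma+q+\tfrac{E_4}{600}. \tag{5}$$

**Step 1: a lower bound on $\kappa^*$.** Let $\kappa=\kappa^*$, and consider a plan for $S=S(\kappa^*)$ from a state of $S$. All its carries satisfy (4). Its patient amounts satisfy $x_1=1-w+E_1$ and $x_2\le(3+E_2)/4$.

At truncation 5, the difference $W_5-V_5$ is three times the carried amount of type 2, so it is at most $3x_2$. We have the identity
$$V_5-\tfrac{W_5}{25}=\tfrac{128}{125}\big(V_5-\tfrac{W_5}{16}\big)+\tfrac3{125}(W_5-V_5).$$
With (4) and (5), it gives
$$q+\tfrac{E_4}{600}\le B+\tfrac9{500}E_2. \tag{6}$$

At truncation 4, we have $V_4-W_4/4\le\frac34x_1$, $V_4-W_4/16\le\sigma$, and $W_4\le E_4$. So (5) gives
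$$\tfrac5{24}E_4\ge\tfrac{73}{50}-\sigma+q-\tfrac34(1-w+E_1),\qquad \tfrac1{48}E_4\ge\tfrac{73}{50}-2\sigma+q. \tag{7}$$
Eliminating $E_4$ between (6) and each inequality of (7) yields
$$q\le q_A-\tfrac{w}{168}+\tfrac{E_1}{168}+\tfrac{E_2}{56},\qquad q\le q_B+\tfrac{E_2}{60}. \tag{8}$$

Let $h=\sup_{(v,w)\in S}(v-(1-\theta)w)$, which is finite. At truncation 3, we have $V_3-(1-\theta)W_3\le h$. Then (5) gives $(15/16-\theta)E_3\ge a+\eta-h$, and hence
$$q\ge\mu\eta+(\mu-1)(a-h).$$
The coefficients of $E_1$ and $E_2$ in $\mu\eta$ exceed those in (8), so these nonnegative terms can be dropped. We obtain
$$\mu(\theta w-d)+(\mu-1)(a-h)\le q_A,\qquad -\mu d+(\mu-1)(a-h)\le q_B .$$

Since $\theta w-d=v-(1-\theta)w$, taking the supremum over $S$ in the first inequality gives $h\le q_A-(\mu-1)a$. Substituting this into the second inequality at the origin gives
$$\mu(\mu-1)a\le q_B+(\mu-1)q_A. \tag{9}$$
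Using $315\mu(\mu-1)=9\mu-2$, inequality (9) becomes $193200\,\sigma\ge139137-26/\mu$. That is,
$$\sigma\ge\sigma^*:=\frac{45677+13\sqrt{2846}}{64400}\approx0.720039 .$$

**Step 2: a safe region for $\sigma=\sigma^*$.** Put $p=168(q_A-q_B)\approx0.387514$. Equality in (9) can be written as $q_B=(\mu-1)(a-\theta p)$. Let $P$ be the smallest region containing the origin and the two segments
$$J=\{(w-\theta(w-p),\,w):p\le w\le0.45\},\qquad R=\{(\sigma+w/16,\,w):1\le w\le4\}.$$
The origin is covered by (O2), since $(p,p)\in J$.

From $R$, take $x_1=0$ and $x_2=1-w/4$. The patient targets are met without a carry, because $v+x_2\le\sigma+1$. The carry $(x_2,4x_2)$ lies between the origin and $(3/4,3)\in P$, so (O1) completes the plan.

From $J$, take $x_1=1-w\ge0.55$ and $x_2=3/4$. Then $E_1=E_2=0$ and $0\le d=\theta(w-p)<0.0004$. The patient targets need no carry, and branch $0$ is covered by (O1).

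In branch $1$, carry an amount $1/4$ of type 1, noting that $(1/4,1/4)\in P$. What remains has volume $3/4-d$ and value $3/4$. This pair satisfies (4) because $45/64<\sigma$, so (O1) applies to it.

In branch $2$, we give carries that satisfy (5) with equality, and we set $E_j=W_j$.

- *Truncation 3.* Let $W_3=48(\mu-1)(a-d-\theta p)\in[0.433,0.435]$, and carry the point of $J$ with this value. This needs less than $0.44$ of type 1 and less than $0.001$ of type 2, which are available. We get $q=q_B-\mu d=q_A-w/168$.
- *Truncation 4.* Let $W_4=600(B-q)\in[1.39,1.62]$. Carry all of $x_1$ and an amount $(W_4-x_1)/4\in[0.19,0.27]$ of type 2. Since $q=q_A-w/168$, the first inequality in (7) is tight, which gives equality in (5). Since $q\le q_B$, the second inequality in (7) holds. It gives $V_4-W_4/16\le\sigma$, so the carry lies in $P$.
- *Truncation 5.* Carry all of $x_2$ and an amount $(16\sigma-9)/15\approx0.168$ of type 1. This is a point of $R$. It gives equality in (5) because $q+W_4/600=B$.

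The corresponding impatient amounts are $(12+W_3)/16$, $(8+W_4-W_3)/24$ and $(1+W_5-W_4)/25$. All are positive, so $P$ is safe.

Hence $\kappa^*=\sigma^*+103/75=(402359+39\sqrt{2846})/193200$, which is irrational. Each $\Gamma_T$ is rational and at least $\Gamma^*$, so $\Gamma_T>\Gamma^*$. Any finite family of inputs has a bounded horizon, and the remaining claims follow. ∎

### D.2 Proof of Theorem 4

Here $G=7/4$.

**A safe region.** Take $\sigma=7/18$, so that $\kappa=77/36$. Let $P$ be the smallest region containing the origin, the point $(2/5,2/5)$, and the segment $R=\{(\sigma+w/4,w):1\le w\le2\}$.

From $R$, take $x_1=0$ and $x_2=1-w/2$. The patient targets need no carry. Since $(1/2,1)\in P$, (O1) completes the plan.

From $(2/5,2/5)$, take $x_1=3/5$ and $x_2=1/2$. Branch $0$ is covered by (O1). In the other two branches, a carry is needed only at truncation 4.

- In branch $1$, take $(z_3,z_4)=(3/4,31/40)$ and carry $2/5$ of type 1. The served value is $16$ and the served volume is $17/8<\kappa$.
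- In branch $2$, take $(z_3,z_4)=(1/2,89/108)$. Carry $5/27$ of type 1 and all of type 2, which is a point of $R$. The served value is $16$ and the served volume is $\kappa$.

With (O2), the region $P$ is safe, so $\Gamma^*\ge36/77$.

**The bound for POLYRA.** Suppose a POLYRA algorithm has CR at least $1/\kappa$. By Lemma 2, its first-period decisions form a plan whose carries satisfy (4). Consider truncation 4. Let $c_1'$ be the carried amount in branch $1$, and let $(c_1,c_2)$ be the carried amounts in branch $2$. By (3),
$$\tfrac{15}{16}c_1'\ge\tfrac34-\sigma,\qquad \tfrac{15}{16}c_1+\tfrac78c_2\ge1-\sigma .$$

Row 2 contains the same amount of type 1 in both branches. If $c_2>0$, none of this amount is served in branch $2$, so $c_1\ge c_1'$. If $c_2=0$, we use the second inequality. In both cases $\frac{15}{16}c_1\ge\frac34-\sigma$. Now (4) gives
$$\sigma\ge\tfrac34c_1+\tfrac12c_2=\tfrac47\big(\tfrac{15}{16}c_1+\tfrac78c_2\big)+\tfrac8{35}\cdot\tfrac{15}{16}c_1\ge\tfrac47(1-\sigma)+\tfrac8{35}\big(\tfrac34-\sigma\big).$$
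Hence $\sigma\ge26/63$ and $\kappa\ge545/252$. ∎

## Appendix E. Proof of Theorem 5

Scale the rewards so that $r_{M+1}=1$. Put
$$t=G-1,\qquad\delta=\min(t,1),\qquad\zeta=U/2-t .$$
Since $1-\prod_j(1-u_j)\le\sum_ju_j$, we have $1-1/r_K\le\delta$.

### E.1 Step 1: Two Lower Bounds on $\kappa^*$

**Lemma 3.** With $\sigma=\kappa^*-G$, we have
$$U-2\sigma\le\ln(1+\delta)\qquad\text{and}\qquad U-\tfrac52\sigma\le\ln(1+\delta/2).$$

*Proof.* Let $g_i=1/r_i-1$ for $i\le M$. Summation by parts gives $U=\sum_{i\le M}g_i(r_i-r_{i-1})$.

Take a plan for $S(\kappa^*)$ from the origin, and fix a branch $m$. For $i\le m$, let $y_i=r_ix_i$. Let $b_i\le y_i$ be the value of type $i$ that is carried at truncation $K$. Inequality (4) for this carry and inequality (3) give, respectively,
$$\sigma\ge\sum_{i\le m}g_ib_i,\qquad \sigma\ge\sum_{i\le m}g_iy_i-\sum_{i\le m}(g_i+\delta)b_i .$$

For $\theta\in(0,1]$, define $\psi_\theta(g)=\min(\theta g,\,g-\theta\delta)$. Add the first inequality to $\theta$ times the second, and use $0\le b_i\le y_i$. This gives
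$$(1+\theta)\sigma\ge\sum_{i\le m}\psi_\theta(g_i)\,y_i .$$
Choose $m$ to be the last index with $g_m\ge\theta\delta$, or $0$ if there is none. The weights $\psi_\theta(g_i)$ for $i\le m$ are nonnegative and nonincreasing, and $y_1+\dots+y_i\ge r_i$. Therefore
$$(1+\theta)\sigma\ge\sum_{i\le M}\psi_\theta(g_i)^+(r_i-r_{i-1}).$$

Apply this with $\theta=1$ and $\theta=1/2$, and use the identities
$$g-\psi_1(g)^+=\min(g,\delta),\qquad g-\psi_{1/2}(g)^+-\tfrac12\psi_1(g)^+=\min(g,\delta/2).$$
Both claims then follow from the estimate, valid for $a\ge0$,
$$\sum_{i\le M}\min(g_i,a)(r_i-r_{i-1})\le\int_0^1\min(1/s-1,\,a)\,ds=\ln(1+a).\qquad∎$$

### E.2 Step 2: Constructing the Nests

Let $y=e^{-2t}$, and for $\tau\ge0$ define
$$f(\tau)=ye^{-\tau}\big(e^{-1}+(1-e^{-1})\,ye^{-2\tau}\big).$$
This function is decreasing, and $f(\tau)\le ye^{-\tau}\le1$.

**Lemma 4.** We have $1/\Gamma_{\rm nest}\le G+U/2+L$, where $L=\frac12\int_0^{\max(\zeta,0)}f(\tau)\,d\tau$.

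*Proof.* For $j\le M$, let $\tau_j=\sum_{i=j}^Mu_i$. Put $f_j=f(\tau_j)$ if $\tau_j<\zeta$, and $f_j=0$ otherwise. Then $f_j$ is nondecreasing in $j$ and at most $1$. Set
$$Z_0=0,\qquad Z_j=\tfrac12r_j(1+f_j)\ \ (1\le j\le M),\qquad Z_j=r_j\ \ (j>M).$$
Let $\Delta n_j=(Z_j-Z_{j-1})/r_j\ge0$ and $n_j=\sum_{i\le j}\Delta n_i$. Summation by parts gives
$$\kappa:=n_K=G+\tfrac12U+\tfrac12\sum_{j\le M}u_jf_j\le G+\tfrac12U+L .$$
The inequality holds because $u_j=\tau_j-\tau_{j+1}$, with $\tau_{M+1}=0$, and $f$ is decreasing.

The first condition of Proposition 1 holds with equality. To check the second, fix $j\le M$.

**Case 1: $\tau_j\ge\zeta$.** Then $f_i=0$ for all $i\le j$, so
$$2n_j=1+U-\tau_j\le1+U-\zeta=G+U/2\le\kappa .$$
The choice $s_i=2\Delta n_i$ has value $2Z_j=r_j$.

**Case 2: $\tau_j<\zeta$.** The capacity left after the first row is
$$F:=\kappa-n_j=1-\frac{Z_j}{r_j}+\sum_{i=j}^{K-1}u_i\frac{Z_i}{r_i}\ \ge\ G-\tfrac12(1+f_j)(1-\tau_j).$$
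Since $f_j(1-\tau_j)\le f_je^{-\tau_j}\le ye^{-2\tau_j}$, we get $2F\ge2t+1+\tau_j-ye^{-2\tau_j}$. By convexity, $e^{s-1}\le e^{-1}+(1-e^{-1})s$ for $s\in[0,1]$. Taking $s=ye^{-2\tau_j}$ gives $e^{-2F}\le f_j$.

Let $\beta_i=\frac12(1-r_{i-1}/r_i)$. For $i\le j$ we have $\beta_i\le\Delta n_i$ and $\sum_{l\le i}r_l\beta_l=r_i/2$. Start from $s_i=\Delta n_i$. Use the capacity $F$ to add up to $\beta_i$ to each $s_i$, in the order $i=j,j-1,\dots,1$. If the capacity runs out at index $\ell$, the value not added is
$$\frac{r_\ell}2\Big(1+\sum_{\ell\le i<j}u_i-2F\Big)\le\frac{r_\ell}2\exp\Big(\sum_{\ell\le i<j}u_i-2F\Big)\le\frac{r_j}2e^{-2F}\le\frac{r_j}2f_j .$$
Here we used $r_\ell/r_j=\prod_{\ell\le i<j}(1-u_i)$. Whether or not the capacity runs out,
$$\sum_{i\le j} r_is_i\ge Z_j+\tfrac12r_j-\tfrac12r_jf_j=r_j .$$
Proposition 1 now applies. ∎

### E.3 Step 3: Comparing the Bounds

We show that $G+U/2+L\le(1+\gamma)\kappa^*$, which gives $\Gamma_{\rm nest}\ge\alpha\Gamma^*$. Let $\sigma=\kappa^*-G$.

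**Case 1: $\zeta\le0$.** Here $L=0$. Averaging the inequalities of Lemma 3 with weights $1-4\gamma$ and $4\gamma$ gives
$$U-2\sigma\le2\gamma\sigma+\chi(\delta),\qquad \chi(\delta)=(1-4\gamma)\ln(1+\delta)+4\gamma\ln(1+\delta/2).$$
The function $\chi$ is concave. We have $\chi(1)=4\gamma$ by the definition of $\gamma$, and $\chi'(1)=\frac12-\frac23\gamma>2\gamma$. Hence $\chi(\delta)\le2\gamma(1+\delta)\le2\gamma G$ for $\delta\le1$. So $U-2\sigma\le2\gamma\kappa^*$, which is the required inequality.

**Case 2: $\zeta>0$.** The maximum over $\zeta$ of $(1-e^{-\zeta})/(2e)-\gamma\zeta$ is $1/(2e)-\gamma+\gamma\ln(2e\gamma)<0.0074$. Therefore
$$L\le\frac{y}{2e}(1-e^{-\zeta})+\frac{1-e^{-1}}6y^2\le\gamma\zeta+b(t),\qquad b(t):=0.0074e^{-2t}+0.1054e^{-4t}.$$
The first inequality of Lemma 3, together with $G+U/2=\zeta+1+2t$, gives
$$(1+\gamma)\kappa^*\ge G+U/2+\gamma\zeta+a(t),\qquad a(t):=\gamma(1+2t)-\tfrac{1+\gamma}2\ln(1+\min(t,1)).$$

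It remains to check that $a(t)\ge b(t)$ for $t\ge0$. The function $b$ is convex and decreasing, with $b(0)<0.113$, $b(1/4)<0.044$ and $b(3/4)<0.007$. The function $a$ is convex and decreasing on $[0,1]$, and increasing afterwards.

- On $[0,1/4]$, the tangent to $a$ at $0$ exceeds $0.134$ and $0.059$ at the two endpoints.
- On $[1/4,3/4]$, the tangent to $a$ at $1/2$ exceeds $0.066$ and $0.011$ at the two endpoints.
- For $t\ge3/4$, we have $a(t)\ge a(1)>0.010$.

On the first two intervals, $a$ lies above the tangent and $b$ lies below its chord. So $a\ge b$ everywhere.

### E.4 Step 4: Tightness

**A bound for every nested algorithm.** Suppose a nested algorithm is $1/\kappa$-competitive. Scale its nests so that $n_K=\kappa$, and put $Z_j=\sum_{i\le j}r_i\Delta n_i$.

For $j\le M$, send $2C$ agents of each of the types $1,\dots,j$ in increasing order. The accepted value is $2Z_j$, so $Z_j\ge r_j/2$.

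For $j>M$, first send all $K$ types in the same way. This fills row 1, so all of row 2 is carried. In the next period, send only the types $M+1,\dots,j$. The reward in that period is $Z_j$, so $Z_j\ge r_j$. Consequently
$$\kappa=\frac{Z_K}{r_K}+\sum_{i<K}u_i\frac{Z_i}{r_i}\ge G+\frac U2. \tag{10}$$

**The instances.** Let $0<\eta<1/4$ and $K=M+2$. Take $r_1=\eta$, and choose $r_2$ so that $u_1=2\sigma_0-1$. Let $r_3=1/2,\dots,r_{M+1}=1$ be equally spaced, and let $r_K=1/\eta$. As $\eta\to0$ and $M\to\infty$, we have $G\to2$ and $U\to2\sigma_0+\ln2$.

We show that $\kappa^*\le2+\sigma_0$ on every such instance. By (10), this gives
$$\limsup\frac{\Gamma_{\rm nest}}{\Gamma^*}\le\frac{2+\sigma_0}{2+\sigma_0+\frac12\ln2}=\alpha .$$

Set $\kappa=2+\sigma_0$. Let $P$ be the smallest region containing the origin, the point $(\sigma_0,\eta\sigma_0)$, and the segment $J=\{(\sigma_0+w,w):1/2\le w\le1\}$. The origin is covered by (O2).

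**Plans from $J$.** Take $x_i=(r_i-\max(w,r_{i-1}))^+/r_i$. These amounts meet the patient targets. Their total volume is at most $\ln(1/w)\le\ln2$, so they fit without a carry. Any part of them has volume $V\le1$ and value at least $V/2$. Such a carry lies in $P$, because $(\sigma_0+1/2,1/2)\in P$. Now (O1) completes the plan.

**A plan from $(\sigma_0,\eta\sigma_0)$.** Take $x_1=1-\sigma_0$ and $x_2=2\sigma_0-1$, and call these agents *cheap*. They meet the first two targets without a carry. Their total volume is $\sigma_0$, so any part of them is a carry in $P$. Branches $0$, $1$ and $2$ are therefore covered by (O1).

Take $x_3=1$, and $x_i=u_{i-1}$ for $3<i\le M$. Fix a branch $m\ge3$ and put $\rho=r_m$. The accepted agents of types $3,\dots,m$ have value $\rho$ and volume $A\le1+\ln(2\rho)$. Take $z_{M+1}=1-\rho$ and $z_K=1$.

At truncations $m$ and $M+1$, carry the cheap agents. The target is met, and the served volume is at most $\sigma_0+A+1-\rho\le\kappa$.

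At truncation $K$, type $K$ meets the target alone, and we must carry the volume $V=\sigma_0+A-\rho$. There are two cases.

- If $\rho\le\sigma_0$, carry types $3,\dots,m$ and a volume $\sigma_0-\rho$ of cheap agents. The carried value $W$ lies in $[\rho,1]$, and
$$V-W\le\sigma_0+1+\ln(2\rho)-2\rho\le\sigma_0 .$$
- If $\rho>\sigma_0$, carry types $3,\dots,m$ except for a volume $\rho-\sigma_0$ of type 3. Then $W=(\rho+\sigma_0)/2\in[1/2,1]$, and
$$V-W\le\tfrac12\sigma_0+1+\ln(2\rho)-\tfrac32\rho\le\tfrac12\sigma_0+\ln\tfrac43=\sigma_0,$$
since the middle expression is largest at $\rho=2/3$.

In both cases the carry is at least as good as a point of $J$. Hence $P$ is safe, and $\kappa^*\le2+\sigma_0$ by Theorem 1. This completes the proof of Theorem 5. ∎
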